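\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asm}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Jf}{\mathbf{J}}
\newcommand{\Ef}{\mathbf{E}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\Nf}{\mathbf{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\hf}{\mathbf{h}}
\newcommand{\ef}{\mathbf{e}}
\newcommand{\nf}{\mathbf{n}}
\newcommand{\vm}{\varphi_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Blowup behavior of Lorentz-invariant Dirac equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

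\begin{document}

\begin{abstract}
We study Dirac equations in one spatial dimension with a homogeneous nonlinearity, of at least cubic order, that respects the gauge symmetry and the full Lorentz group. We prove that all $H^1$ solutions are global if and only if the nonlinearity is cubic or of Thirring type. In every other case, including the Soler model with any power above cubic, we construct self-similar solutions with a logarithmically rotating phase. They describe single-point blowup from compactly supported data, also in the presence of a mass or other lower-order terms of arbitrary size.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Dirac equations are the basic classical models for self-interacting spinor fields. Their energy has no sign and the conserved charge controls only the $L^2$ norm. The convexity arguments that detect singularities for Schr\"odinger and wave equations have no known counterpart. As a result, the fate of large solutions is unclear even in one dimension.

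The standard example is the Soler model \cite{Sol70,BouCom19},
\begin{equation}\label{soler}
(\partial_t+\partial_x)p=i(|S|^{k-1}S-m)q,\qquad
(\partial_t-\partial_x)q=i(|S|^{k-1}S-m)p,\qquad S=\Re(\bar pq).
\end{equation}
For $k=1$ this is the Gross--Neveu model, whose solutions are global \cite{Huh13,Zha13}. For $k>1$ small solutions are known to be global for polynomial nonlinearities \cite{Pel11}, but the large data problem has remained open. Huh and Pelinovsky \cite{HuhPel19} ruled out a natural class of self-similar solutions and took this as evidence that smooth solutions form no self-similar singularities. We show that such singularities do form, for every $k>1$. In fact, we decide the question of global existence for the whole class of homogeneous Lorentz-invariant self-interactions specified below.

The passage from a scale-invariant equation to the actual one rests on the idea of Donninger and Wallauch \cite{DonWal20}. If $\psi=(p,q)$ solves Eq.~\eqref{soler}, then
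\[
s^{\frac1{2k}}\psi(st,sx)
\]
solves the same equation with mass $sm$. Along a self-similar collapse, the mass and all other terms of lower order therefore act as a forcing that decays geometrically from one scale to the next. A fixed point argument absorbs this forcing without using its structure.

In \cite{DonWal20} the profile is explicit and its unstable spectrum is known. Here neither is the case, and the nonlinearity need not be smooth. We construct the profile from a resonance at the light cone. We then carry out the perturbation argument for a characteristic initial value problem, in which derivatives are needed only near the cone.

\subsection{Setup}
A Lorentz boost acts on spinors by $(p,q)\mapsto(e^{\chi}p,e^{-\chi}q)$, a gauge transformation multiplies both components by the same phase, and parity exchanges them. An invariant potential is thus of the form $H(\bar pq)$ with $H(\bar z)=H(z)$. We consider
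\begin{equation}\label{main}
\begin{cases}
(\partial_t+\partial_x)p=i\,\partial_{\bar p}[H(\bar pq)]+F_1(t,x,\psi),\\
(\partial_t-\partial_x)q=i\,\partial_{\bar q}[H(\bar pq)]+F_2(t,x,\psi),
\end{cases}
\end{equation}
where $\psi=(p,q)$ takes values in $\C^2\cong\R^4$.

\begin{asm}\label{asmH}
We have $H(re^{i\varphi})=2r^{k+1}\Theta(\varphi)$, where $k\geq1$ is real and $\Theta$ is a real, even, $2\pi$-periodic $C^2$ function that is real-analytic on $\{\Theta\neq0\}$.
\end{asm}

This covers every homogeneous polynomial in $\Re z$ and $|z|^2$ of degree at least two in $z$. It also covers Eq.~\eqref{soler}, for which $\Theta=|\cos\varphi|^{k+1}/(k+1)$, and, for $k>1$, its variant with $|S|^k$ in place of $|S|^{k-1}S$. We say that $H$ is of \emph{Thirring type} if $\Theta$ is constant.

\begin{asm}\label{asmF}
The map $F=(F_1,F_2):[-1,1]\times\R\times\C^2\to\C^2$ is smooth and $F(t,x,0)=0$. There is an $\ell<2k+1$ such that
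\[
|\partial_{t,x}^{\nu}\partial_\psi^{\nu'}F(t,x,\psi)|\leq C_{\nu,\nu'}\langle\psi\rangle^{\ell-|\nu'|}
\]
for all multi-indices $\nu,\nu'$.
\end{asm}

No smallness or symmetry is required. For $k>1$ one may take, for instance,
\[
F=-im(q,p)+i\cos(t+x)\psi-|\psi|^2\psi,
\]
which combines a mass, an external potential, and nonlinear damping.

We use the elementary Cauchy theory obtained by integrating along characteristics. Eq.~\eqref{main} is locally well-posed in $H^1(\R)$, it propagates with speed one, and a solution continues as long as it stays bounded. Our first result is the following classification.

\begin{thm}\label{thm1}
Let Assumption \ref{asmH} hold and let $F=-im(q,p)$ with $m\in\R$. Then all $H^1$ solutions of Eq.~\eqref{main} are global if and only if $k=1$ or $H$ is of Thirring type.
\end{thm}

The sufficiency is essentially known, and we recall its short proof at the end. The necessity follows from a precise description of blowup.

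\begin{thm}\label{thm2}
Let Assumption \ref{asmH} hold with $k>1$ and $\Theta$ not constant, and set $\alpha=\frac1{2k}$. Then there is an unbounded set of frequencies $\omega\in\R$ for which the following holds.
\begin{enumerate}
\item There exists $\Psi\in C^1(\R,\C^2)$ with $|\Psi(\rho)|\simeq\langle\rho\rangle^{-\alpha}$ such that
\[
\psi_*(t,x)=(-t)^{-\alpha-i\omega}\,\Psi\Big(\frac{x}{-t}\Big),\qquad t<0,
\]
solves Eq.~\eqref{main} with $F=0$.
\item For every $F$ as in Assumption \ref{asmF} there exist $t_0<0$, $C,\mu>0$, and data $\psi(t_0,\cdot)\in C^1_c(\R)$ such that the solution of Eq.~\eqref{main} exists on $[t_0,0)\times\R$ and satisfies there
\begin{equation}\label{asymp}
|\psi(t,x)-\psi_*(t,x)|\leq C(|t|+|x|)^{-\alpha+\mu}.
\end{equation}
\end{enumerate}
If $H$ is a polynomial, then $\Psi$ is real-analytic and $\psi$ and its data are $C^\infty$.
\end{thm}

In particular, $\|\psi(t,\cdot)\|_{L^\infty}\simeq|t|^{-\alpha}$ as $t\to0-$, and $x=0$ is the only blowup point. The behavior \eqref{asymp} near the origin is stable up to finitely many conditions on characteristic data, see Proposition \ref{manifold}. We do not determine the number of these conditions. Leading terms that break the Lorentz symmetry are not covered.

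\subsection{Related results}
Global existence for the Thirring model goes back to Delgado \cite{Del78} and was extended to $L^2$ data by Candy \cite{Can11}. Potentials that depend only on $|p|$ and $|q|$ are treated in Pelinovsky's survey \cite{Pel11}. For the Gross--Neveu model we refer to Huh \cite{Huh13}, Zhang \cite{Zha13}, and Zhang and Zhao \cite{ZhaZha15}. In higher dimensions, see \cite{BejHer15} for small data and \cite{CanHerNak26} for large global solutions of the cubic equation. Blowup for a Dirac equation without gauge invariance was shown in \cite{DanOka16}.

The closest earlier work is \cite{HuhPel19}. For a class of potentials that contains the integer powers of $\Re(\bar pq)$, it shows that there are no nontrivial bounded classical profiles with $\omega=0$. Our solutions escape this obstruction through the phase $(-t)^{-i\omega}$, which is familiar from the supercritical Schr\"odinger equation \cite{SulSul99}.

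Two further ideas have precedents in the work of Merle, Rapha\"el, Rodnianski, and Szeftel on implosion \cite{MRRS22}. One is to select smooth profiles by tracking integer resonances at a singular point, and the other is to settle for stability of finite codimension. The iteration of a rescaled solution map follows the renormalization method of \cite{BriKupLin94}.

\subsection{Preliminary transformations}
Until the proof of Theorem \ref{thm1} we assume that $k>1$ and that $\Theta$ is not constant. We set $a=\alpha+i\omega$ and
\begin{equation}\label{N}
\Lambda:=\Theta'+i(k+1)\Theta,\qquad N(z):=\partial_{\bar z}H(z)=iz|z|^{k-1}\overline{\Lambda(\arg z)}.
\end{equation}
In the null coordinates $u=\frac{x-t}2$, $v=-\frac{x+t}2$, Eq.~\eqref{main} reads
\begin{equation}\label{null}
(\partial_vp,\partial_uq)=G(\psi)-F,\qquad G(\psi):=-i\big(\overline{N(\bar pq)}\,q,\;N(\bar pq)\,p\big).
\end{equation}
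Since $k>1$, the map $G$ is $C^1$. It is real-analytic on the open set
\[
\mathcal O:=\{\psi:\ \bar pq\neq0,\ \Theta(\arg\bar pq)\neq0\},
\]
and $G(c\psi)=c|c|^{2k}G(\psi)$ for $c\in\C$. From now on we regard solutions as functions of $(u,v)$.

For $0<s\leq\frac12$, the function $\psi^s(u,v):=s^a\psi(su,sv)$ solves Eq.~\eqref{null} with $-F$ replaced by
\[
F^s(u,v,\psi):=-s^{a+1}F\big(-s(u+v),s(u-v),s^{-a}\psi\big).
\]
For $|u|,|v|\leq1$ and $\psi$ in a compact subset of $\C^2\setminus\{0\}$, Assumption \ref{asmF} gives
\begin{equation}\label{decay}
|\partial_{u,v}^\nu\partial_\psi^{\nu'}F^s|\lesssim_{\nu,\nu'} s^\gamma,\qquad \gamma:=\alpha(2k+1-\ell)>0.
\end{equation}

Finally, for $F=0$ there are two discrete symmetries, both due to $N(\bar z)=\overline{N(z)}$. The reflection $(p,q)(u,v)\mapsto(q,p)(v,u)$ preserves the equation. Complex conjugation of $\psi$ replaces $H$ by $-H$, and $\omega$ by $-\omega$. In the construction of the profile we may therefore assume that $\max\Theta>0$.

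\section{The blowup profile}

\subsection{Reduction to an autonomous system}
For $u>0$ we make the ansatz
\[
\psi_*(u,v)=u^{-a}\big(P(y),Q(y)\big),\qquad y=\frac vu .
\]
With $N=N(\bar PQ)$, the unperturbed equation becomes
\begin{equation}\label{ode}
P'=-i\bar NQ,\qquad yQ'+aQ=iNP.
\end{equation}
The point $y=0$ is the right half of the backward light cone and $y=1$ is the axis $x=0$. We seek a solution that is analytic at $y=0$ and satisfies $P(1)=Q(1)$, so that it can be extended by reflection.

For $y>0$ and $PQ\neq0$ set
\[
\xi=\log y,\qquad \sigma=|P|^{k+1}|Q|^{k-1},\qquad \varphi=\arg(\bar PQ),\qquad \beta=y\frac{|Q|^2}{|P|^2},
\]
and denote $\partial_\xi$ by a dot. By \eqref{N}, Eq.~\eqref{ode} is equivalent to
\begin{equation}\label{log}
\dot P/P=-\sigma\beta\Lambda(\varphi),\qquad \dot Q/Q=-a-\sigma\overline{\Lambda(\varphi)}.
\end{equation}
This yields the closed system
\begin{equation}\label{sys}
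\begin{cases}
\dot\sigma=-\sigma\big[(k-1)\alpha+\big(k-1+(k+1)\beta\big)\sigma\Theta'(\varphi)\big],\\
\dot\varphi=-\omega+(k+1)(1+\beta)\sigma\Theta(\varphi),\\
\dot\beta=\beta\big[1-2\alpha-2(1-\beta)\sigma\Theta'(\varphi)\big].
\end{cases}
\end{equation}
We treat $\varphi$ as a real variable. The vector field is $C^1$, and the planes $\sigma=0$ and $\beta=0$ are invariant.

\subsection{The plane $\beta=0$}
Let $\vm$ be a global maximum point of $\Theta$ and set $h:=\log(\Theta(\vm)/\Theta)$. The function $\Theta$ is not constant near $\vm$. Otherwise it would be constant on a component of $\{\Theta>0\}$ by analyticity, and hence everywhere. Consequently,
\[
h(\varphi)=c(\varphi-\vm)^{2b}\big(1+O(\varphi-\vm)\big)
\]
with $c>0$, an integer $b\geq1$, and an analytic last factor.

We may thus fix $d>0$ with the following properties. On $[\vm-d,\vm+d]$ we have $\Theta>0$ and $h'$ is strictly increasing. On $(\vm,\vm+d]$ the quotient $h''/(h')^2$ is positive and has negative derivative. This quotient tends to infinity at $\vm$.

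For large $\omega>0$ define $\varphi_0\in(\vm,\vm+d)$ and $\sigma_0$ by
\begin{equation}\label{equil}
h'(\varphi_0)=\frac{(k+1)\alpha}{\omega},\qquad \sigma_0=\frac{\omega}{(k+1)\Theta(\varphi_0)}.
\end{equation}
Then $\varphi_0$ is analytic in $\omega$, has negative derivative, and tends to $\vm$ as $\omega\to\infty$.

\begin{lem}\label{eig}
For large $\omega$, the point $(\sigma_0,\varphi_0,0)$ is an equilibrium of \eqref{sys} with eigenvalues $1$, $\lambda$, and $-\lambda-2\alpha$, where $\lambda=\lambda(\omega)>0$. The last two belong to the plane $\beta=0$. Moreover, $\lambda'(\omega)>0$ and $\lambda(\omega)\to\infty$ as $\omega\to\infty$.
\end{lem}

\begin{proof}
Eq.~\eqref{equil} gives $\sigma_0\Theta'(\varphi_0)=-\alpha$. Hence the point is an equilibrium and $\partial_\beta\dot\beta=1$ there. Within the plane $\beta=0$ the Jacobian is
\[
\begin{pmatrix}(k-1)\alpha&-(k-1)\sigma_0^2\Theta''(\varphi_0)\\ (k+1)\Theta(\varphi_0)&-(k+1)\alpha\end{pmatrix}.
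\]
Its trace is $-2\alpha$. Its determinant is $(k^2-1)\sigma_0^2(\Theta\Theta''-(\Theta')^2)(\varphi_0)$. Since $\sigma_0\Theta(\varphi_0)=\alpha/h'(\varphi_0)$, we obtain
\[
\lambda(\lambda+2\alpha)=(k^2-1)\alpha^2\frac{h''(\varphi_0)}{h'(\varphi_0)^2}.
\]
The claims now follow from the choice of $d$.
\end{proof}

The lower left entry of the Jacobian does not vanish, so the eigenvector for $\lambda$ has a nonzero $\varphi$-component. Let $e_2$ be the eigenvector whose $\varphi$-component is $-1$.

\begin{lem}\label{trap}
Let $\omega$ be large. The orbit in the plane $\beta=0$ that leaves the equilibrium in the direction $e_2$ exists for all $\xi$ and satisfies $\liminf_{\xi\to\infty}\sigma(\xi)=0$.
\end{lem}

\begin{proof}
For very negative $\xi$ we have $\varphi<\varphi_0$ and $\dot\varphi<0$. At any point of the plane with $\dot\varphi=0$ and $\varphi\in[\vm-d,\varphi_0)$,
\[
\ddot\varphi=-(k-1)\omega\Big(\alpha-\frac{\omega h'(\varphi)}{k+1}\Big)<0.
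\]
Hence $\dot\varphi<0$ as long as $\varphi\geq\vm-d$. In this range $\sigma<\omega/((k+1)\Theta)$ is bounded. If the orbit stayed in this range forever, then $\varphi$ would converge and $\dot\varphi$ would tend to zero. The orbit would then converge to an equilibrium with $\dot\varphi=\ddot\varphi=0$, which we have just excluded. So it reaches $\varphi=\vm-d$, with $\dot\varphi<0$.

Set $r=\sigma^{1/(k-1)}$, $\kappa=\omega(\frac12-\frac1{k+1})>0$, and
\[
\mathcal E:=\frac\omega2r^2-r^{k+1}\Theta(\varphi)=\kappa r^2-\frac{r^2\dot\varphi}{k+1}.
\]
From $\dot r=-r(\alpha+r^{k-1}\Theta')$ and $\partial_r\mathcal E=-r\dot\varphi$ we find
\begin{equation}\label{energy}
\dot{\mathcal E}=\alpha r^2\dot\varphi.
\end{equation}
Define $r_1$ by $(k+1)r_1^{k-1}\Theta(\vm)=\omega$. At the equilibrium,
\[
\log\frac{\mathcal E}{\kappa r_1^2}=\frac{2h(\varphi_0)}{k-1}\leq\frac{2(\varphi_0-\vm)h'(\varphi_0)}{k-1}
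=\frac{2\alpha}\omega\,\frac{k+1}{k-1}(\varphi_0-\vm).
\]
While $\varphi\geq\vm-d$ we have $0<\mathcal E\leq\frac\omega2r^2$, so \eqref{energy} gives $\frac{d}{d\varphi}\log\mathcal E\geq\frac{2\alpha}\omega$. When the orbit reaches $\varphi=\vm-d$, we therefore have
\[
\log\frac{\mathcal E}{\kappa r_1^2}\leq\frac{2\alpha}\omega\Big(\frac{k+1}{k-1}(\varphi_0-\vm)-d\Big)<0,
\]
provided $\omega$ is large. Write $\mathcal E=\kappa c_1^2r_1^2$ at this time, with $0<c_1<1$.

As long as $\dot\varphi<0$, the function $\mathcal E$ decreases and $\mathcal E\geq\kappa r^2$. This implies $r\leq c_1r_1$, which in turn implies $\dot\varphi\leq-\omega(1-c_1^{k-1})$. By continuity, both bounds hold for all later $\xi$. Since $\mathcal E\geq0$, Eq.~\eqref{energy} shows that $r^2$ is integrable at $+\infty$.
\end{proof}

\subsection{Orbits that are analytic at the light cone}
By Lemma \ref{eig}, for every large integer $n$ there is a unique large $\omega_n$ with $\lambda(\omega_n)=n$, and $\omega_n\to\infty$. We fix $n\geq2$ so large that Lemma \ref{trap} applies to $\omega_n$. At this resonance the orbit of Lemma \ref{trap} is analytic in $y=e^\xi$. We now move it off the plane $\beta=0$ while keeping it analytic.

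\begin{lem}\label{family}
There exist $\varepsilon_0,y_0>0$ and, for $\varepsilon\in[0,\varepsilon_0]$, a frequency $\omega(\varepsilon)$ and a solution of \eqref{sys} on $0<y\leq y_0$ with the following properties.
\begin{enumerate}
\item The solution is a convergent power series in $y$, and its value at $y=0$ is the equilibrium.
\item The frequency and the solution depend continuously on $\varepsilon$.
\item For $\varepsilon>0$ we have $\beta>0$. For $\varepsilon=0$ we have $\omega(0)=\omega_n$, and the solution is the orbit of Lemma \ref{trap}.
\end{enumerate}
\end{lem}

\begin{proof}
For $Z=(\sigma-\sigma_0,\varphi-\varphi_0,\beta)$ the system reads
\[
y\partial_yZ=AZ+\Gamma(Z),
\]
where $\Gamma(Z)=O(|Z|^2)$. Both $A$ and $\Gamma$ are analytic for $Z$ near $0$ and $\omega$ near $\omega_n$. The eigenvalues $1,\lambda,-\lambda-2\alpha$ of $A$ are distinct, so there are eigenvectors $e_1,e_2,e_3$ that depend analytically on $\omega$. We normalize the $\beta$-component of $e_1$ to be $1$.

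Insert $Z=\sum_{j\geq1}Z_jy^j$ with $Z_1=\varepsilon e_1$. By induction, the equations of order $2\leq j\leq n$ have the form
\[
(j-A)Z_j=\varepsilon^jb_j(\omega)
\]
with analytic $b_j$. They determine $Z_2,\dots,Z_{n-1}$ and the $e_1$- and $e_3$-components of $Z_n$. We prescribe the $e_2$-component of $Z_n$ to be $1$. The remaining equation of order $n$ is then
\[
n-\lambda(\omega)=\varepsilon^n\,[b_n(\omega)]_{e_2},
\]
where the bracket denotes the $e_2$-component. Since $\lambda'(\omega_n)\neq0$, the implicit function theorem yields a continuous solution $\omega(\varepsilon)$ with $\omega(0)=\omega_n$.

Let $Z^{(n)}$ be the resulting polynomial of degree $n$ and write $Z=Z^{(n)}+V$. We must solve
\[
(y\partial_y-A)V=\Gamma(Z^{(n)}+V)-(y\partial_y-A)Z^{(n)}
\]
in the space of series $V=\sum_{j>n}V_jy^j$ with norm $\sum_j|V_j|y_0^j$. The matrices $(j-A)^{-1}$, $j>n$, are uniformly bounded. By construction, the right-hand side contains no terms of order at most $n$. Its norm is $O(y_0^{n+1})$ at $V=0$, and its Lipschitz constant is $O(y_0)$ on the ball of radius $y_0$. For small $y_0$, the contraction mapping principle gives a solution that is continuous in $\varepsilon$.

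The third equation in \eqref{sys} reads $y\partial_y\beta=\beta(1+O(y))$. Hence $\beta$ equals $\varepsilon y$ times a positive function. For $\varepsilon=0$ we obtain $\beta=0$ and $Z=y^ne_2+O(y^{n+1})$, which is the orbit of Lemma \ref{trap}.
\end{proof}

Next, we follow these orbits to the axis.

\begin{lem}\label{match}
There are arbitrarily small $\varepsilon>0$ for which the solution from Lemma \ref{family} reaches a point with $\beta=1$ and $\varphi\in2\pi\mathbb Z$.
\end{lem}

\begin{proof}
Since $2\alpha<1$, there is an $\eta>0$ such that, for $0<\sigma\leq\eta$, $0<\beta\leq1$, and $\omega$ near $\omega_n$,
\begin{equation}\label{linreg}
\dot\sigma<0,\qquad \dot\varphi\leq-\frac{\omega_n}2,\qquad \frac{1-2\alpha}2\leq\frac{\dot\beta}\beta\leq2.
\end{equation}
By Lemma \ref{trap} there is a $\xi_0$ such that $\sigma(\xi_0)<\eta$ for $\varepsilon=0$. By continuous dependence, for small $\varepsilon>0$ the solution exists up to $\xi_0$ and satisfies $\sigma(\xi_0)<\eta$ and $0<\beta(\xi_0)<1$. Moreover, as $\varepsilon\to0$, we have $\beta(\xi_0)\to0$ while $\varphi(\xi_0)$ stays bounded.

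By \eqref{linreg}, the solution remains in $\{\sigma<\eta\}$ until it crosses $\beta=1$. This happens transversally at a finite time $\xi_1(\varepsilon)$. Thus $\varphi(\xi_1(\varepsilon))$ is continuous for small $\varepsilon>0$. Using \eqref{linreg} again,
\[
\varphi(\xi_1)\leq\varphi(\xi_0)-\frac{\omega_n}2(\xi_1-\xi_0)\leq\varphi(\xi_0)+\frac{\omega_n}4\log\beta(\xi_0)\longrightarrow-\infty
\]
as $\varepsilon\to0$. The intermediate value theorem completes the proof.
\end{proof}

\begin{prop}\label{profile}
For an unbounded set of frequencies $\omega$ there is a nowhere vanishing $C^1$ solution $\psi_*$ of Eq.~\eqref{null} with $F=0$ on $\{\max(u,v)>0\}$ such that
\[
s^a\psi_*(su,sv)=\psi_*(u,v)\qquad\text{for all }s>0.
\]
There is a $\theta\in(0,1)$ such that $\psi_*$ is real-analytic with values in $\mathcal O$ on the sectors $\{v>0,\ |u|\leq\theta v\}$ and $\{u>0,\ |v|\leq\theta u\}$. If $H$ is a polynomial, then $\psi_*$ is real-analytic everywhere.
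\end{prop}

\begin{proof}
Take an orbit from Lemma \ref{match} and translate $\xi$ so that $\xi_1=0$. This rescales $y$ and preserves analyticity at $y=0$. Define $P$ and $Q$ on $0<y\leq1$ by integrating \eqref{log} along the orbit, starting from
\[
P(1)=Q(1)=\sigma|_{\xi=0}^{\,1/(2k)}.
\]
The quantities $\log(|P|^{k+1}|Q|^{k-1})$, $\arg(\bar PQ)$, and $\log(y|Q|^2/|P|^2)$ have the same derivatives as $\log\sigma$, $\varphi$, and $\log\beta$. They also agree with them at $\xi=0$, modulo $2\pi$ in the case of the angle. Hence $(P,Q)$ solves Eq.~\eqref{ode}.

By \eqref{equil}, both right-hand sides in \eqref{log} vanish at the equilibrium. They are therefore analytic in $y$ and of order $O(y)$. It follows that $P$ and $Q$ extend analytically across $y=0$, with $P(0)Q(0)\neq0$ and $\arg(\bar PQ)(0)=\varphi_0$. In particular, $(P,Q)(0)\in\mathcal O$. By analyticity, Eq.~\eqref{ode} also holds for small negative $y$.

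Eq.~\eqref{ode} implies the charge identity
\[
\big(|P|^2-y|Q|^2\big)'=-(1-2\alpha)|Q|^2.
\]
For $y<0$, the function $g=|P|^2+|y||Q|^2$ thus satisfies $|g'|\leq g/|y|$. Hence the solution extends to all $y<0$, and it does not vanish by uniqueness.

Now define
\[
\psi_*=u^{-a}(P,Q)(v/u)\quad\text{for }u>0,\ v\leq u,\qquad
\psi_*=v^{-a}(Q,P)(u/v)\quad\text{for }v>0,\ u\leq v.
\]
The second piece is a solution by the reflection symmetry. The two pieces agree on $u=v$ because $P(1)=Q(1)$. Since $y=1$ is a regular point of Eq.~\eqref{ode}, they join to a $C^1$ solution. For polynomial $H$, solutions of Eq.~\eqref{ode} are analytic at all $y\neq0$. Finally, $\omega$ can be taken arbitrarily close to $\omega_n$ for any large $n$.
\end{proof}

\section{Linear theory}

We fix $\omega$, $\psi_*$, and $\theta$ as in Proposition \ref{profile}. We prescribe $p$ on $v=1$ and $q$ on $u=1$, solve the equation up to the lines $v=\theta$ and $u=\theta$, and rescale. The profile is a fixed point of this operation.

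\subsection{Function spaces}
Let
\[
D:=\{(u,v)\in[-1,1]^2:\max(u,v)\geq\theta\},
\]
\[
D_1:=[-\theta^2,\theta^2]\times[\theta,1],\qquad D_2:=[\theta,1]\times[-\theta^2,\theta^2].
\]
The real-linear potential $B:=G'(\psi_*)$ is continuous on $D$ and smooth on the strips $D_1$ and $D_2$. By homogeneity there is a $C_0>0$ such that
\begin{equation}\label{Bbound}
|B|\leq C_0/v\ \text{ on }D_1,\qquad |B|\leq C_0/u\ \text{ on }D_2.
\end{equation}
We fix an integer $M>C_0+\gamma$.

Let $\X$ be the real Banach space of pairs $\ff=(f_1,f_2)$ of continuous complex functions on $[-1,1]$ whose restrictions to $[-\theta,\theta]$ are $C^M$, with norm
\[
\|\ff\|:=\sum_{i=1,2}\Big(\sup_{[-1,1]}|f_i|+\sup_{[-\theta,\theta]}|f_i^{(M)}|\Big).
\]
By interpolation, this norm controls the intermediate derivatives on $[-\theta,\theta]$. Pairs of $C^\infty$ functions are dense in $\X$.

Let $\Y$ be the space of continuous maps $\phi:D\to\C^2$ such that, for $j\leq M$, the derivative $\partial_u^j\phi$ is continuous on $D_1$ and $\partial_v^j\phi$ is continuous on $D_2$. Its norm is the sum of the corresponding suprema. The formulas
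\begin{align*}
(\Ef\ff)(u,v)&:=\big(f_1(u),f_2(v)\big),\\
(\Jf\phi)(u,v)&:=-\Big(\int_v^1\phi_1(u,v')\,dv',\ \int_u^1\phi_2(u',v)\,du'\Big),\\
\Tf\phi&:=\theta^a\big(\phi_1(\theta\,\cdot,\theta),\ \phi_2(\theta,\theta\,\cdot)\big)
\end{align*}
define bounded operators $\Ef:\X\to\Y$, $\Jf:\Y\to\Y$, and $\Tf:\Y\to\X$. The rescaled equation with characteristic data $\ff$ takes the form
\begin{equation}\label{goursat}
\psi=\Ef\ff+\Jf\big(G(\psi)+F^s(\cdot,\psi)\big).
\end{equation}
Without the term $F^s$, the profile $\psi_*\in\Y$ solves this equation with data $\ff_*:=(p_*(\cdot,1),q_*(1,\cdot))$, and $\Tf\psi_*=\ff_*$.

\begin{lem}\label{volterra}
The operator $1-\Jf B$ is boundedly invertible on $\Y$.
\end{lem}

\begin{proof}
For $K,\eta>0$ define an equivalent norm on $\Y$ by inserting the weight $e^{K(u+v)}$ in all suprema and the factor $\eta^j$ in front of the derivatives of order $j$. Each integration in $\Jf$ gains a factor $1/K$. The only terms without an integration are
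\[
\partial_u^j(\Jf B\phi)_2=\partial_u^{j-1}(B\phi)_2\ \text{ on }D_1,\qquad
\partial_v^j(\Jf B\phi)_1=\partial_v^{j-1}(B\phi)_1\ \text{ on }D_2,
\]
and these gain a factor $\eta$. For $\eta\leq1$, the norm of $\Jf B$ is thus $O(\eta+1/K)$. The Neumann series converges for small $\eta$ and large $K$.
\end{proof}

\subsection{Spectral analysis}
The linearized rescaled solution map is
\[
\Lf:=\Tf(1-\Jf B)^{-1}\Ef\in\mathcal B(\X).
\]

\begin{lem}\label{quasi}
There is a compact operator $\mathbf K$ from $\X$ into a Banach space such that
\[
\|\Lf\ff\|\leq\theta^{M-C_0}\|\ff\|+\|\mathbf K\ff\|\qquad\text{for all }\ff\in\X.
\]
\end{lem}

\begin{proof}
Let $\phi=(1-\Jf B)^{-1}\Ef\ff$. Then $\|\phi\|_\Y\lesssim\|\ff\|$ and
\[
\partial_v\phi_1=B_{11}\phi_1+B_{12}\phi_2,\qquad \partial_u\phi_2=B_{21}\phi_1+B_{22}\phi_2.
\]
It suffices to treat $(\Lf\ff)_1$, since the second component is handled in the same way with $u$ and $v$ exchanged.

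On $[-\theta,\theta]\times[\theta,1]$, both $f_1$ and $\phi_2$ are Lipschitz in $u$ with constants $\lesssim\|\ff\|$, and $B$ is uniformly continuous. Gronwall's inequality in $v$ shows that the functions $\phi_1(\cdot,\theta)$, for $\|\ff\|\leq1$, are equicontinuous on $[-\theta,\theta]$. By the Arzel\`a--Ascoli theorem, $\ff\mapsto(\Lf\ff)_1$ is compact as a map into $C([-1,1])$.

On $D_1$, the function $w=\partial_u^M\phi_1$ satisfies
\[
\partial_vw=B_{11}w+g,\qquad w(u,1)=f_1^{(M)}(u).
\]
We eliminate $\partial_u^M\phi_2$ from $g$ by means of the equation for $\phi_2$. Then $g$ is a linear combination of the $\partial_u^j\phi$, $j\leq M-1$, with smooth coefficients. Therefore $|g|+|\partial_ug|\lesssim\|\ff\|$. Variation of constants gives
\[
w(u,\theta)=U(u)f_1^{(M)}(u)+w_1(u),
\]
where $|U(u)|\leq\theta^{-C_0}$ by \eqref{Bbound} and $\|w_1\|_{C^1}\lesssim\|\ff\|$. Hence $\ff\mapsto w_1$ is compact as a map into $C([-\theta^2,\theta^2])$. Since
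\[
(\Lf\ff)_1^{(M)}(u)=\theta^{a+M}w(\theta u,\theta)\qquad\text{for }|u|\leq\theta,
\]
the claim follows by collecting the compact maps in $\mathbf K$.
\end{proof}

We use the following theorem of Nussbaum \cite{Nus70}. Suppose that a bounded operator on a complex Banach space multiplies the Kuratowski measure of noncompactness of every bounded set by at most $\kappa$. Then each spectral point of modulus greater than $\kappa$ is an isolated eigenvalue of finite algebraic multiplicity.

\begin{prop}\label{dich}
There exist $\mu\in(0,\gamma)$, $\vartheta\in(0,1)$, and a projection $\Pf$ on $\X$ of finite rank that commutes with $\Lf$, such that $\Lf$ is invertible on $\operatorname{rg}\Pf$ and
\[
\|\Lf^j(1-\Pf)\|\lesssim\vartheta^j\theta^{\mu j},\qquad \|\Lf^{-j}\Pf\|\lesssim\vartheta^j\theta^{-\mu j}
\]
for all $j\geq0$.
\end{prop}

\begin{proof}
A bounded set can be split into finitely many pieces whose images under $\mathbf K$ have arbitrarily small diameter. By Lemma \ref{quasi}, Nussbaum's theorem thus applies to the complexification of $\Lf$ with $\kappa=\theta^{M-C_0}<\theta^\gamma$. Consequently, the spectrum in $\{|\zeta|\geq\theta^\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.

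Choose $\mu\in(0,\gamma)$ such that the circle $|\zeta|=\theta^\mu$ contains none of them. Let $\Pf$ be the Riesz projection for the spectrum outside this circle. It commutes with conjugation and therefore restricts to $\X$. The bounds follow from the spectral radius formula.
\end{proof}

\section{Nonlinear theory}

We now solve Eq.~\eqref{goursat} near the profile. This is the step in which the perturbation is controlled by scaling alone, as in \cite{DonWal20}.

\begin{lem}\label{nonlin}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. If $s^\gamma\leq\delta$ and $\|\hf\|\leq\delta$, then Eq.~\eqref{goursat} with data $\ff_*+\hf$ has a solution $\psi_*+\Phi_s(\hf)\in\Y$ with
\[
\|\Phi_s(\hf)\|_\Y\lesssim\|\hf\|+s^\gamma.
\]
Furthermore, $\Nf_s(\hf):=\Tf\Phi_s(\hf)-\Lf\hf$ satisfies
\[
\|\Nf_s(0)\|\lesssim s^\gamma,\qquad \|\Nf_s(\hf)-\Nf_s(\tilde\hf)\|\leq\epsilon\|\hf-\tilde\hf\|
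\]
for $\|\hf\|,\|\tilde\hf\|\leq\delta$. The implicit constants do not depend on $\epsilon$.
\end{lem}

\begin{proof}
Set $R(\phi):=G(\psi_*+\phi)-G(\psi_*)-B\phi$. The matrix function $G'(\psi_*+\phi)-B$ tends to zero in the norm of $\Y$ as $\|\phi\|_\Y\to0$. For the supremum over $D$, this follows from the local uniform continuity of $G'$. For the derivatives on $D_1$ and $D_2$, it follows from the chain rule, since $\psi_*$ maps the strips into a compact subset of $\mathcal O$. Multiplication is continuous in the norm of $\Y$. Hence the Lipschitz constant of $R$ on the ball of radius $r$ in $\Y$ tends to zero with $r$, and $R(0)=0$.

The profile is bounded and bounded away from zero on $D$. By \eqref{decay}, the map $\phi\mapsto F^s(\cdot,\psi_*+\phi)$ therefore has norm and Lipschitz constant $O(s^\gamma)$ on a fixed small ball in $\Y$.

For $\psi=\psi_*+\phi$, Lemma \ref{volterra} turns Eq.~\eqref{goursat} into
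\[
\phi=(1-\Jf B)^{-1}\Big[\Ef\hf+\Jf\big(R(\phi)+F^s(\cdot,\psi_*+\phi)\big)\Big].
\]
For a suitable $C$ and small $\delta$, the right-hand side is a contraction on the ball of radius $C\delta$. The fixed point $\Phi_s(\hf)$ satisfies the stated bound and is Lipschitz in $\hf$, uniformly in $s$ and $\delta$. Since
\[
\Nf_s(\hf)=\Tf(1-\Jf B)^{-1}\Jf\big(R(\Phi_s(\hf))+F^s(\cdot,\psi_*+\Phi_s(\hf))\big),
\]
the remaining estimates hold once $\delta$ is small enough.
\end{proof}

\section{Unstable subspaces}

Set $s_j:=s\theta^j$. If $\psi^{s_j}$ has characteristic data $\ff_*+\hf_j$, then $\psi^{s_{j+1}}$ has data $\Tf\psi^{s_j}=\ff_*+\hf_{j+1}$, where
\begin{equation}\label{recursion}
\hf_{j+1}=\Lf\hf_j+\Nf_{s_j}(\hf_j).
\end{equation}
It remains to find decaying solutions of this recursion.

\subsection{Correction of the data}
By density, there is a finite-dimensional space $\mathcal Z\subset\X$ of $C^\infty$ pairs that $\Pf$ maps isomorphically onto $\operatorname{rg}\Pf$. We remove the unstable part of the evolution by a correction from $\mathcal Z$.

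\begin{prop}\label{manifold}
There exist $\epsilon,\delta>0$ such that the following holds whenever $s^\gamma\leq\epsilon\delta$. For each $\gf\in\X$ with $\|\gf\|\leq\epsilon\delta$ there is an $\ef\in\mathcal Z$, depending Lipschitz continuously on $\gf$, such that the solution of \eqref{recursion} with $\hf_0=\gf+\ef$ satisfies
\[
\|\hf_j\|\leq\delta\theta^{\mu j}\qquad\text{for all }j\geq0.
\]
\end{prop}

\begin{proof}
Let $\epsilon\in(0,1)$ be small and take $\delta$ from Lemma \ref{nonlin}. Consider the ball of radius $\delta$ in the space of sequences with norm $\sup_j\theta^{-\mu j}\|\hf_j\|$. For a sequence in this ball set $\nf_j:=\Nf_{s_j}(\hf_j)$. Since $\mu<\gamma$,
\[
\|\nf_j\|\lesssim\epsilon\delta\theta^{\mu j}+s^\gamma\theta^{\gamma j}\lesssim\epsilon\delta\theta^{\mu j}.
\]
Define $\ef\in\mathcal Z$ by
\[
\Pf(\gf+\ef)=-\sum_{l\geq0}\Lf^{-l-1}\Pf\nf_l,
\]
and define a new sequence by
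\[
\hf_j':=\Lf^j(1-\Pf)(\gf+\ef)+\sum_{l<j}\Lf^{j-1-l}(1-\Pf)\nf_l-\sum_{l\geq j}\Lf^{j-1-l}\Pf\nf_l.
\]
Proposition \ref{dich} gives $\|\ef\|\lesssim\epsilon\delta$ and $\|\hf'_j\|\lesssim\epsilon\delta\theta^{\mu j}$. Applied to differences, the same estimates show that $(\hf_j)\mapsto(\hf'_j)$ has Lipschitz constant $O(\epsilon)$. They also show that this map is Lipschitz in $\gf$.

For small $\epsilon$ there is thus a unique fixed point, and it depends Lipschitz continuously on $\gf$. By inspection, it satisfies \eqref{recursion} and $\hf_0=\gf+\ef$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}
Note that $\max(u,v)=\frac12(|t|+|x|)$ for $t\leq0$. The function $\psi_*$ from Proposition \ref{profile} is homogeneous, continuous, and nowhere zero on $\{t\leq0\}\setminus\{(0,0)\}$. Its restriction $\Psi$ to $t=-1$ therefore has the properties stated in part (1).

For part (2), fix a small $s$ and choose $\gf$ in Proposition \ref{manifold} such that $\ff_*+\gf$ is $C^\infty$. Then $\ff_*+\hf_0$ is $C^\infty$ as well. On $s_jD$ define $\psi$ by
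\[
\psi^{s_j}=\psi_*+\Phi_{s_j}(\hf_j).
\]
These pieces fit together continuously. Indeed, on the segment $u=s_{j+1}$, $|v|\leq s_{j+1}$, the two definitions of $q$ agree by \eqref{recursion}. The two definitions of $p$ then solve the same ordinary differential equation in $v$, with the same value at $v=s_{j+1}$. The segment $v=s_{j+1}$ is treated likewise.

The sets $s_jD$ cover
\[
\Omega:=\{u+v>0,\ \max(u,v)\leq s\}=\{t<0,\ |t|+|x|\leq2s\}.
\]
On each rectangle $[u_0,s]\times[v_0,s]\subset\Omega$, the function $\psi$ is a continuous solution of a semilinear characteristic initial value problem with smooth data. Gronwall's inequality for difference quotients shows that $\psi$ is $C^1$, and that it is $C^\infty$ if $G$ is smooth.

By Lemma \ref{nonlin} and Proposition \ref{manifold}, we have $|\psi-\psi_*|\lesssim s_j^{-\alpha}\theta^{\mu j}$ on $s_jD$. Since $s_j\simeq|t|+|x|$ on $\Omega\cap s_jD$, this is \eqref{asymp} on $\Omega$.

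It remains to pass to the Cauchy problem on the line. The number
\[
K:=\sup\{|\psi(t,x)|:(t,x)\in\Omega,\ |x|\geq s/4\}
\]
is finite. Choose $t_0\in(-s/4,0)$ so close to zero that data bounded by $K$ at time $t_0$ produce solutions bounded by $2K+1$ up to time $0$, within their domain of determinacy. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-s,s]$, and supported in $[-\frac32s,\frac32s]$.

Consider the solution with data $\chi\,\psi(t_0,\cdot)$. By finite speed of propagation, as long as it exists in $t<0$, it coincides with $\psi$ for $|x|\leq\frac34s$ and is bounded by $2K+1$ for $|x|\geq\frac12s$. Hence it exists on $[t_0,0)$. It vanishes for $|x|\geq2s$, where $|\psi_*|\lesssim|x|^{-\alpha}$. Therefore it satisfies \eqref{asymp} on all of $[t_0,0)\times\R$. For polynomial $H$, the data and the solution are $C^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}
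The mass term satisfies Assumption \ref{asmF} with $\ell=1$. If $k>1$ and $\Theta$ is not constant, Theorem \ref{thm2} yields an $H^1$ solution that blows up in finite time.

For the converse we recall the arguments of \cite{Del78,Huh13,Zha13}. If $\Theta$ is constant, then $\bar Nq$ is a real multiple of $p$, and $Np$ is a real multiple of $q$. Along the respective characteristics, $|p|$ and $|q|$ thus change at rates at most $|m||q|$ and $|m||p|$. So $\|\psi(t,\cdot)\|_{L^\infty}$ grows at most exponentially.

Now let $k=1$ and $\mathcal Q=\|\psi(0,\cdot)\|_{L^2}^2$. Integrate
\[
\partial_t(|p|^2+|q|^2)+\partial_x(|p|^2-|q|^2)=0
\]
over a characteristic triangle. This shows that $\int|q|^2\,dt\leq\mathcal Q$ along every right-moving characteristic. Along such a line,
\[
\frac{d}{dt}|p|\leq C|q|^2|p|+|m||q|.
\]
Gronwall's inequality and the Cauchy--Schwarz inequality give
\[
\|p(t,\cdot)\|_{L^\infty}\leq e^{C\mathcal Q}\big(\|p(0,\cdot)\|_{L^\infty}+|m|\sqrt{t\mathcal Q}\big).
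\]
The same argument applies to $q$ and to negative times. In both cases the solution stays bounded on bounded time intervals and is therefore global.
\end{proof}

\end{document}
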